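\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\lab}{\operatorname{label}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zero-dimensional covers of dynamical systems with little ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the multiplicity of a zero-dimensional cover of a dynamical system: the largest number of symbolic codes that any one point receives. On a compact metric space of dimension $n$ the multiplicity is at least $n+1$. For homeomorphisms whose periodic points form a zero-dimensional set, Kulesza constructed covers of multiplicity at most $(n+1)^n$, and Ikegami, Kato and Ueda lowered this to $2^n$. We show that $n+1$ can always be attained. Under the same hypothesis on periodic points, this also holds for actions of arbitrary countable groups and for non-invertible maps with zero-dimensional fibres. For expansive systems the cover can be taken to be a subshift. The construction adapts the recursification method that Haverkort used to bring the vertex degree of recursive tilings down from $2^d$ to $d+1$.
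\end{abstract}

\section{Introduction}

\subsection{The problem}
Suppose that a homeomorphism $f$ moves the points of a compact space $X$, and that we want to record its orbits with symbols. We cut $X$ into finitely many tiles and write down, for each time $t$, a tile that contains $f^t(x)$. Doing this for a sequence of ever finer tilings gives a code from which $x$ can be recovered. The codes form a zero-dimensional space on which the dynamics is simply a shift. The price is some ambiguity: a point whose orbit hits the boundary of a tile gets several codes.

For an irrational rotation of a circle, two codes per point suffice. On a surface things are less clear. Any single tiling can be laid out like a brick wall, so that at most three tiles meet in a point. However, a code refers to all images of that tiling under powers of $f$. Boundaries that belong to different times will typically cross, and a crossing has four sides. In dimension $n$ we should expect $n$ boundaries to cross in one point, which then gets $2^n$ codes.

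Such crossings survive small generic perturbations. To get rid of them, boundaries from different times would have to run together for a while wherever they meet, and this would have to happen for all pairs of times at once. Can this be arranged, or does the dynamics force a number of codes that is exponential in the dimension? In this paper we see that it can be arranged, and that the dynamics costs nothing at all.

\subsection{The multiplicity of a cover}
A \emph{system} consists of a non-empty compact metric space $X$ and an action of $G$ on $X$ by continuous maps. Here $G$ is either a countable group, or the monoid of formal powers $f^0,f^1,f^2,\dots$ of a single map $f$. We write $e$ for the identity of $G$. A homeomorphism is regarded as an action of the integers.
\begin{quote}
A \emph{cover} of the system is a zero-dimensional compact metric space $Z$ with an action of $G$ by continuous maps, together with a continuous surjection $\pi:Z\to X$ such that $\pi(gz)=g\pi(z)$ for all $g\in G$ and $z\in Z$. Its \emph{multiplicity} is the supremum of $|\pi^{-1}(x)|$ over all $x\in X$.
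\end{quote}
Dimension means covering dimension, and the empty set has dimension $-1$. A point is \emph{periodic} if it is fixed by some $g\neq e$. A map is \emph{light} if all its fibres have dimension at most zero; homeomorphisms are examples. We call a system \emph{admissible} if
\begin{enumerate}
\item $X$ has finite dimension, which we denote by $n$ throughout;
\item the set of periodic points has dimension at most zero;
\item in the case of a single map $f$, this map is light.
\end{enumerate}

\subsection{Related work}
Without dynamics the answer is a classical theorem of Hurewicz: a compact metric space of dimension $n$ is the image of a zero-dimensional one under a map that is at most $(n+1)$-to-one, and no smaller number will do~\cite{Engelking}. Anderson showed that dynamics can be lifted to a zero-dimensional space if one does not ask for finite fibres~\cite{Anderson}. For hyperbolic systems, Markov partitions give covers of finite multiplicity, with a bound that depends on the partition~\cite{Bowen}.

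Kulesza found a bound that depends on the dimension only: every admissible homeomorphism has a cover of multiplicity at most $(n+1)^n$~\cite{Kulesza}. He also showed by an example that the condition on periodic points cannot be omitted. Ikegami, Kato and Ueda improved the bound to $2^n$, and allowed non-compact metric spaces~\cite{IKU}. Kato and Matsumoto obtained the bound $2^n$ for a class of non-invertible maps, including those for which both images and preimages of zero-dimensional closed sets are zero-dimensional~\cite{KM}. This leaves the optimal bound anywhere between $n+1$ and $2^n$. As far as we know, the gap has not been narrowed for any $n\geq2$.

These constructions put tile boundaries in general position, so that no orbit meets them more than $n$ times. That tool is due to Kulesza; see Lindenstrauss~\cite{Lindenstrauss} for further use of it, and Szab\'o~\cite{Szabo} for free actions of countable groups. We need it too (Lemma~\ref{le:thin}). Describing zero-dimensional systems by sequences of finite graphs, as we do, is also a known method~\cite{GM}.

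The same two numbers appear in Haverkort's work on storing spatial data~\cite{Haverkort}. In the usual recursive subdivision of $\Reals^d$ into cubes, $2^d$ tiles meet in a vertex. Haverkort gets down to $d+1$ by \emph{recursification}. Large tiles are redrawn as unions of small tiles taken from a tiling of low vertex degree, and this is repeated on ever smaller scales. The boundaries move so little that tiles which were apart stay apart. His examples include the tiling with Gosper islands, in which the tiles of each level are translates of one tile by a lattice. The union of these lattices acts on a torus, and the nested sequences of tiles form a cover of this action with multiplicity three. The idea of the present paper is to recursify when there are no lattices and no self-similarity to rely on.

\subsection{Results}
Every admissible system has a cover of multiplicity exactly $n+1$, which is optimal for each individual system. Theorem~\ref{th:groups} proves this for all countable groups, and so in particular for homeomorphisms. In that case the points with more than $k$ codes can moreover be confined to a set of dimension at most $n-k$. Theorem~\ref{th:maps} treats light maps. When $G$ is infinite, the points with more than one code have measure zero for all invariant probability measures. For expansive systems a single finite alphabet suffices (Theorem~\ref{th:expansive}).

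The main obstacle is that redrawing a tile in one place also redraws it at all other times, so that a repair may call for further repairs without end. We use general position only to confine each repair to a finite stretch of the orbit. Within that stretch we leave general position, and draw the tiles of all times together from one family of degree $n+1$.

\section{Address schemes}

\subsection{Defining address schemes}
Our tiles will be open sets. Their overlaps record how much room is left for moving boundaries in later rounds.

A \emph{scheme} consists of a finite set $V$ of labels, an open \emph{tile} $U_v\subseteq X$ for each $v\in V$, a finite set $S\subseteq G$, and a relation $E_s\subseteq V\times V$ for each $s\in S$. A map $y:G\to V$ is \emph{legal} if $(y(g),y(sg))\in E_s$ for all $g\in G$ and $s\in S$. An \emph{address} of a point $x$ is a legal map $y$ such that $gx\in U_{y(g)}$ for all $g$. We require of a scheme that every point has at least one address. The \emph{shift} of $y$ by $h\in G$ is given by $(hy)(g)=y(gh)$. If $y$ is an address of $x$, then $hy$ is an address of $hx$.

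The \emph{degree} of a point $x$ is the number of labels $v$ with $x\in U_v$. The \emph{mesh} of a scheme is the largest diameter of its tiles. To \emph{shrink} a scheme is to replace its tiles by open subsets, in such a way that every point still has an address. Shrinking does not increase any degree, and points of degree one keep degree one.

Let $H\subseteq G$ be a finite set that contains $e$. A scheme $\Sigma'$, with labels $V'$ and tiles $U'_v$, \emph{refines $\Sigma$ with horizon $H$} if there are maps $\phi_h:V'\to V$, for $h\in H$, such that:
\begin{itemize}
\item[(R1)] the closure of $U'_v$ lies in $U_{\phi_e(v)}$ for each $v\in V'$;
\item[(R2)] if $y$ is legal in $\Sigma'$, then $\phi_e\circ y$ is legal in $\Sigma$, and $\phi_e(y(h))=\phi_h(y(e))$ for all $h\in H$.
\end{itemize}
Thus one new label determines the old labels at all times in $H$. A refinement remains a refinement when we shrink it.

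\subsection{The multiplicity of a cover: basic bounds}
We use the following standard facts about compact metric spaces~\cite{Engelking}.
\begin{itemize}
\item[(D1)] If $F$ has dimension at most $m$, then the members of any finite open cover of $F$ can be replaced by open subsets that still cover $F$, such that each point lies in at most $m+1$ of them. For $m=0$ this gives a partition into clopen sets.
\item[(D2)] Let $F\subseteq X$ be closed, with $\dim F\leq m$ and $m\geq0$. Any continuous $u:X\to\Reals$ can be changed by an arbitrarily small amount, and only within a prescribed neighbourhood of $F$, so that its zeros in $F$ form a set of dimension at most $m-1$. (Put the zeros on a closed set of that dimension that separates $\{u\leq-\delta\}$ from $\{u\geq\delta\}$ in $F$, and apply Tietze's theorem.)
\item[(D3)] If $g$ is light and $F$ is closed, then $\dim g^{-1}(F)\leq\dim F$. In particular, powers of a light map are light.
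\item[(D4)] If a continuous surjection $Z\to X$ has at most $m+1$ points in each fibre, then $\dim X\leq\dim Z+m$.
\item[(D5)] For $0\leq j\leq n$ there is a countable union $X_j$ of closed subsets of $X$ with $\dim X_j\leq j$ and $\dim(X\setminus X_j)\leq n-j-1$. (This combines the decomposition, addition and enlargement theorems.)
\end{itemize}
From (D4) we get the lower bound:

\begin{observation}\label{ob:lower}
Every cover of an $n$-dimensional system has multiplicity at least $n+1$.
\end{observation}

Upper bounds come from sequences of schemes.

\begin{lemma}\label{le:limit}
Let $H_1\subseteq H_2\subseteq\cdots$ be finite sets that contain $e$ and have union $G$. Let $\Sigma_1,\Sigma_2,\dots$ be schemes whose meshes tend to zero, such that $\Sigma_{k+1}$ refines $\Sigma_k$ with horizon $H_k$. Then there is a cover $\pi:Z\to X$ with the following property: if $x$ has $m$ distinct preimages, then $x$ has degree at least $m$ in $\Sigma_k$ for all sufficiently large $k$.
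\end{lemma}
\begin{proof}
Let $Z$ be the set of sequences $(x,y_1,y_2,\dots)$ such that, for all $k$, the map $y_k$ is an address of $x$ in $\Sigma_k$ and $y_k=\phi_e\circ y_{k+1}$. Let $G$ act on $x$ and shift all $y_k$, and let $\pi$ be the projection to $x$. By (R1), $Z$ is closed in the product topology, and hence compact. Since the meshes tend to zero, $x$ is determined by the labels $y_k(e)$. Therefore $Z$ embeds in a countable product of finite sets, and it is zero-dimensional.

For fixed $x$ and $k$, any address of $x$ in $\Sigma_k$ gives compatible addresses of $x$ in $\Sigma_1,\dots,\Sigma_{k-1}$. The addresses of $x$ in each scheme form a compact set, so there is an infinite compatible sequence. Thus $\pi$ is onto.

Two distinct points over $x$ satisfy $y_j(h)\neq y'_j(h)$ for some $j$ and $h$. Then $y_k(h)\neq y'_k(h)$ for all $k\geq j$. Once $h\in H_k$, condition (R2) gives $y_{k+1}(e)\neq y'_{k+1}(e)$. So for all large $k$, the $m$ points over $x$ give $m$ distinct labels whose tiles contain $x$.
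\end{proof}

\subsection{Thin boundaries}
From now on the system is assumed to be admissible. A closed set $W\subseteq X$ is \emph{thin} if it contains no periodic points and there is a number $c$ such that, for each $x$, at most $c$ elements $g\in G$ satisfy $gx\in W$. Closed subsets and finite unions of thin sets are thin, and so are their preimages under elements of $G$. Compactness gives the following.

\begin{observation}\label{ob:thin}
Let $W$ be thin with bound $c$, and let $T\subseteq G$ be finite and non-empty. Then $W$ has a closed neighbourhood $N$ such that, for each $x$, at most $c$ elements $g\in T$ satisfy $gx\in N$. In particular, $\mu(N)\leq c/|T|$ for every invariant probability measure $\mu$.
\end{observation}

The next lemma is a version of Kulesza's general position argument. We include a proof that handles both kinds of systems.

\begin{lemma}\label{le:thin}
Every point has arbitrarily small closed neighbourhoods with thin boundary.
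\end{lemma}
\begin{proof}
We show that the zero set $W(u)$ is thin for a dense set of continuous functions $u:X\to\Reals$, in the supremum norm. This is enough. Choose such a $u$ close to a function that equals $-1$ at the given point and $1$ outside a given neighbourhood, and take the set $\{u\leq0\}$.

For each $g\neq e$, the fixed points of $g$ form a compact set of dimension at most zero. By (D2), the functions without zeros on that set form an open dense set.

Next, fix pairwise disjoint closed sets $F_0,\dots,F_n$ and elements $g_1,\dots,g_n\in G$. A \emph{chain} for $u$ is a sequence of points $x_j\in F_j\cap W(u)$, for $0\leq j\leq n$, with $x_j=g_jx_{j-1}$ for $j\geq1$. By compactness, the functions without a chain form an open set. To see that it is dense, put $Q_n=F_n$ and do the following for $j=n,n-1,\dots,0$. Given a closed set $Q_j\subseteq F_j$ of dimension at most $j$, use (D2) to change $u$ slightly, without changing it on any other $F_i$, so that $Q_j\cap W(u)$ has dimension at most $j-1$. If $j\geq 1$, put
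\[
Q_{j-1}=F_{j-1}\cap g_j^{-1}\bigl(Q_j\cap W(u)\bigr),
\]
which has dimension at most $j-1$ by (D3). A chain for the resulting function would have $x_j\in Q_j\cap W(u)$ for all $j$, but $Q_0\cap W(u)$ is empty.

Let the $F_j$ range over the closures of the members of a countable base, and let the $g_j$ range over $G$. By Baire's theorem, a dense set of functions $u$ satisfies all of the above conditions. For such a function, $W(u)$ contains no periodic points. Suppose that $h_0x,\dots,h_nx\in W(u)$ for distinct $h_0,\dots,h_n\in G$, listed in increasing order if they are powers of $f$. Then $h_j=g_jh_{j-1}$ for suitable $g_j\in G$. The points $h_jx$ are distinct, since otherwise one of them would be periodic. So they form a chain for some choice of $F_0,\dots,F_n$, a contradiction. Hence $W(u)$ is thin with $c=n$.
\end{proof}

We will also need to know what happens when closed sets are thickened. The following is again a consequence of compactness.

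\begin{observation}\label{ob:swell}
Consider a finite family of closed sets, any two of which intersect only within a closed set $W$, and let $N$ be a neighbourhood of $W$. For all sufficiently small $\delta>0$, the $\delta$-neighbourhoods of any two of these sets intersect only within $N$.
\end{observation}

\section{Covers for group actions}
In this section $G$ is a countable group, and the set $S$ of each scheme is closed under inverses.

\subsection{Patching addresses}
Let $D\subseteq G$ be a finite set that contains $e$. The \emph{rim} of $D$ consists of those $g\in D$ for which $sg\notin D$ for some $s\in S$. A \emph{partial address} of $x$ on $D$ is a map $p:D\to V$ such that $gx\in U_{p(g)}$ for all $g\in D$, and $(p(g),p(sg))\in E_s$ whenever $s\in S$ and $g,sg\in D$. Since tiles are open, a partial address of $x$ is also a partial address of all points sufficiently close to $x$.

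A closed set $K$ is \emph{patchable} with \emph{window} $D$ if:
\begin{itemize}
\item[(i)] the sets $gK$, for $g\in D$, are pairwise disjoint;
\item[(ii)] for each $g$ in the rim of $D$, all points of $gK$ have degree one.
\end{itemize}
A scheme is \emph{patchable} if each point has a patchable closed neighbourhood. Closed subsets of patchable sets are patchable, and a patchable set stays patchable when the scheme is shrunk.

\begin{lemma}\label{le:patch}
Let $K$ be patchable with window $D$, and let $y$ be an address of $x$. For each $h\in G$ with $hx\in K$, let $p_h$ be a partial address of $hx$ on $D$. Put $y'(gh)=p_h(g)$ for all such $h$ and all $g\in D$, and let $y'$ agree with $y$ elsewhere. Then $y'$ is well defined, and it is an address of $x$.
\end{lemma}
\begin{proof}
The regions $Dh$ with $hx\in K$ are pairwise disjoint. Indeed, if $gh=g'h'$, then the point $ghx$ lies in $gK\cap g'K$, so $g=g'$ by (i) and hence $h=h'$. So $y'$ is well defined, and $kx\in U_{y'(k)}$ for all $k\in G$.

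If $g$ is in the rim, then $ghx$ has degree one by (ii), so $y'(gh)=y(gh)$. Now take $k\in G$ and $s\in S$. If $k$ and $sk$ lie in the same region $Dh$, the relation $E_s$ between their labels holds because $p_h$ is a partial address. Otherwise each of $k$ and $sk$ either lies in no region, or corresponds to a rim element of its region; for $sk$ we use that $s^{-1}\in S$. Then both labels are unchanged, and the relation holds because $y$ is legal.
\end{proof}

\subsection{Lowering the degree}
Patching lets us choose labels on $K$ as freely as if there were no dynamics.

\begin{lemma}\label{le:lower}
Let $F\subseteq X$ be closed, with $\dim F=m\geq 0$. Any patchable scheme can be shrunk so that all points of $F$ have degree at most $m+1$.
\end{lemma}
\begin{proof}
Write $F$ as a finite union of patchable closed sets. We treat these one by one. This is possible because shrinking keeps them patchable and does not raise the degree on the sets already treated. Let $K$ be the current set, with window $D$.

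For each label $v$, let $O_v$ be the set of points of $K$ that have a partial address $p$ on $D$, in the current scheme, with $p(e)=v$. The set $O_v$ is open in $K$ and contained in $U_v$. These sets cover $K$, because each point has an address. By (D1) there are sets $O'_v\subseteq O_v$, open in $K$, that cover each point of $K$ at least once and at most $m+1$ times. Define
\[
U'_v=U_v\setminus(K\setminus O'_v).
\]
This is an open set. It agrees with $O'_v$ on $K$ and with $U_v$ outside $K$.

It remains to check that each point $x$ still has an address. Take an address $y$ of $x$ for the tiles $U_v$. For each $h$ with $hx\in K$, choose a label $v$ with $hx\in O'_v$, and a partial address $p_h$ of $hx$ with $p_h(e)=v$. Lemma~\ref{le:patch} gives an address $y'$ for the tiles $U_v$. If $hx\in K$, then $hx\in O'_{y'(h)}$ by our choice. If $hx\notin K$, then the tiles have not changed at $hx$. So $y'$ is an address for the tiles $U'_v$.
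\end{proof}

\subsection{Recursifying a scheme}
To repeat this on a smaller scale and with a longer horizon, we have to make the scheme patchable again. We do so by drawing sharp, thin boundaries inside the overlaps of the present tiles. The allowed combinations of labels are read off from this drawing, and only afterwards are the tiles thickened.

\begin{lemma}\label{le:refine}
Let $H\subseteq G$ be finite with $e\in H$, and let $\eps>0$. Every patchable scheme has a patchable refinement with horizon $H$ and mesh less than $\eps$. If $G$ is infinite, we can also arrange that the points of degree more than one have measure less than $\eps$ for every invariant probability measure.
\end{lemma}
\begin{proof}
\emph{Choosing one address for each point.}
By Lemma~\ref{le:thin} and compactness, $X$ is covered by closed sets $L_1,\dots,L_r$ with the following properties. Each $L_j$ has thin boundary and diameter less than $\eps/2$. It is patchable with some window $D_j$, and it is so small that a single map $p_j:D_j\to V$ is a partial address of all its points.

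For $z\in X$, take the largest $j$ such that $z\in gL_j$ for some $g\in D_j$. This $g$ is unique by (i), and we define $a(z)=p_j(g)$. We claim that $k\mapsto a(kx)$ is an address of $x$, for every $x$. Start from any address of $x$, and apply Lemma~\ref{le:patch} with $K=L_j$ and all $p_h$ equal to $p_j$, for $j=1,\dots,r$ in this order. Round $j$ writes the label $p_j(g)$ in position $k$ exactly when $kx\in gL_j$ with $g\in D_j$. So the last label written in position $k$ is $a(kx)$, which proves the claim.

The set $a^{-1}(v)$ lies in the union of those sets $gL_j$ for which $p_j(g)=v$. This union is compact and contained in $U_v$. Hence the closure of $a^{-1}(v)$ lies in $U_v$.

\emph{The new scheme.}
Let $S'$ be a finite set that is closed under inverses and contains $S\cup H$. Let $b(z)$ be the smallest $j$ with $z\in L_j$, and define
\[
a'(z)=\bigl(b(z),\,(a(hz))_{h\in S'}\bigr).
\]
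Let $V'$ be the set of values of $a'$. For $h\in S'$, let $\phi_h:V'\to V$ be the projection to the entry with index $h$. For $s\in S'$ put
\[
E'_s=\{(a'(z),a'(sz)) : z\in X\}.
\]
If $(v,w)\in E'_s$, then $\phi_e(w)=\phi_s(v)$. If in addition $s\in S$, then $(\phi_e(v),\phi_e(w))\in E_s$ by the claim above. This gives (R2).

For $v\in V'$, let $C_v$ be the closure of the set on which $a'$ equals $v$, and let $U'_v$ be the open $\delta$-neighbourhood of $C_v$. Each point $x$ has the address $k\mapsto a'(kx)$, so we have a scheme. For small $\delta$ it has mesh less than $\eps$ and satisfies (R1).

\emph{The new scheme is patchable.}
The function $a'$ is locally constant outside the set
\[
W=\bigcup_{h\in S'}\ \bigcup_{j=1}^r\ \bigcup_{g\in D_j}h^{-1}g\,\partial L_j,
\]
which is thin. Hence different sets $C_v$ intersect only within $W$.

Let $x$ be a point that is not periodic. The set $T=\{g:gx\in W\}$ is finite. Take $D=S'(T\cup\{e\})$; its rim with respect to $S'$ is disjoint from $T$. The points $gx$ are all distinct, so $x$ has a closed neighbourhood $K$ such that the sets $gK$, $g\in D$, are pairwise disjoint, and $gK$ avoids $W$ for each $g$ in the rim. If $x$ is periodic, then $x\notin W$, and we get the same properties with $D=\{e\}$.

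The interiors of finitely many of these sets $K$ cover $X$. The corresponding sets $gK$, with $g$ in the rim, have a compact union that is disjoint from $W$. None of these choices depends on $\delta$. By Observation~\ref{ob:swell}, all points of that union have degree one when $\delta$ is small enough, and then the scheme is patchable.

Finally, if $G$ is infinite, Observation~\ref{ob:thin} gives a neighbourhood of $W$ of measure less than $\eps$ for all invariant probability measures. For small $\delta$ it contains all points of degree more than one.
\end{proof}

\subsection{An optimal cover}

\begin{theorem}\label{th:groups}
Every admissible action of a countable group $G$ on a space of dimension $n$ has a cover of multiplicity $n+1$. The cover can be chosen so that, for $1\leq k\leq n$, the points with more than $k$ preimages form a set of dimension at most $n-k$. If $G$ is infinite, it can also be chosen so that the points with more than one preimage have measure zero for every invariant probability measure.
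\end{theorem}
\begin{proof}
Let $F_1=X,F_2,F_3,\dots$ be a list of non-empty closed sets that includes those that make up the sets $X_0,\dots,X_{n-1}$ of (D5). Choose horizons $H_1\subseteq H_2\subseteq\cdots$ with union $G$.

Let $\Sigma_1$ be the scheme with a single label, with tile $X$, and with $S=\{e\}$ and no restriction on addresses. It is patchable with $K=X$ and $D=\{e\}$. Given $\Sigma_i$, apply Lemma~\ref{le:refine} with horizon $H_i$ and $\eps=1/i$. Then apply Lemma~\ref{le:lower} to $F_1,\dots,F_i$ in turn, and call the result $\Sigma_{i+1}$. This scheme is again patchable, so we can continue indefinitely.

In the cover given by Lemma~\ref{le:limit}, each point of $F_j$ has at most $\dim F_j+1$ preimages. For $F_1=X$ this bounds the multiplicity by $n+1$, and equality holds by Observation~\ref{ob:lower}. The points of $X_{k-1}$ have at most $k$ preimages, and the remaining points form a set of dimension at most $n-k$.

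A point with two preimages has degree more than one in all but finitely many $\Sigma_i$. If $G$ is infinite, the points of degree more than one in $\Sigma_{i+1}$ have measure less than $1/i$ for every invariant probability measure. The last statement now follows from Fatou's lemma.
\end{proof}

\section{Covers for non-invertible maps}
Now let $G$ consist of the powers of a light map $f$. Patching does not carry over, because a point may have many pasts and its address has to be decided without knowing which one occurred. Instead we make sure that each address can be continued into every past.

\subsection{Defining extendable schemes}
We take $S=\{f\}$ and write $v\to w$ for $(v,w)\in E_f$, so that legal maps are infinite walks in a directed graph. We consider open tiles that cover $X$ and satisfy:
\begin{itemize}
\item[(E)] if $f(p)\in U_w$, then $p\in U_v$ for some label $v$ with $v\to w$.
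\end{itemize}
Such tiles always form a scheme. Choose a tile that contains $f^t(x)$ and work backwards with (E) to get the first $t+1$ labels of a walk for $x$; a limit of these walks is an address. We call the scheme \emph{extendable} if, in addition to (E), it satisfies:
\begin{itemize}
\item[(P)] there is an open set $P$ of points of degree one that is visited by the forward orbit of every point.
\end{itemize}
Shrinking preserves (P), with the same set $P$.

\subsection{Lowering the degree}

\begin{lemma}\label{le:lowermaps}
Any extendable scheme can be shrunk to an extendable scheme in which all points have degree at most $n+1$.
\end{lemma}
\begin{proof}
For $x\in X$, let $b\geq0$ be the first time with $f^b(x)\in P$. The points $x,f(x),\dots,f^b(x)$ are distinct, since a repetition would give an earlier visit to $P$. So $x$ has a closed neighbourhood $K$ such that the sets $K_i=f^i(K)$, $0\leq i\leq b$, are pairwise disjoint and $K_b\subseteq P$. Finitely many such neighbourhoods cover $X$. We treat them one by one, maintaining (E).

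For the current $K$, put $T=K_0\cup\dots\cup K_b$, and let $\tau:T\to K_b$ be the map that equals $f^{b-i}$ on $K_i$. It is continuous, and its fibres are zero-dimensional by (D3). For a relatively open set $O\subseteq K_b$, a \emph{choice over $O$} is a locally constant function $\sigma:\tau^{-1}(O)\to V$ such that
\begin{equation}\label{eq:choice}
p\in U_{\sigma(p)}\ \text{ for all }p,\qquad
\sigma(p)\to\sigma(f(p))\ \text{ for all }p\notin K_b.
\end{equation}

We claim that each $z\in K_b$ has a neighbourhood over which there is a choice. We first define $\sigma$ on the sets $\tau^{-1}(z)\cap K_i$, for $i=b,b-1,\dots,0$. Let $\sigma(z)$ be the label of the tile that contains $z$. When $\sigma$ has been defined for $i+1$, the sets
\[
\{p\in\tau^{-1}(z)\cap K_i \;:\; p\in U_v\text{ and }v\to\sigma(f(p))\},\qquad v\in V,
\]
are open in $\tau^{-1}(z)\cap K_i$, and they cover it by (E). By (D1) they can be shrunk to a clopen partition, which defines $\sigma$ for $i$. The resulting function is locally constant on the compact set $\tau^{-1}(z)$, so it extends to a locally constant function on a neighbourhood of that set in $T$. The conditions~\eqref{eq:choice} are open, so they hold on a smaller neighbourhood. By compactness, that neighbourhood contains $\tau^{-1}(O)$ for a sufficiently small neighbourhood $O$ of $z$. This proves the claim.

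By the claim and (D1), $K_b$ is covered by finitely many relatively open sets $O_j$ with choices $\sigma_j$, such that each point lies in at most $n+1$ of them. Define
\[
U'_v=(U_v\setminus T)\cup\bigcup_j\sigma_j^{-1}(v).
\]
This set is obtained from $U_v$ by deleting the closed set $T\setminus\bigcup_j\sigma_j^{-1}(v)$, so it is open. Each point $p\in T$ now has degree at least one and at most $n+1$, because its labels are the values $\sigma_j(p)$ with $\tau(p)\in O_j$. The points outside $T$ keep their labels, and so do the points of $K_b$, as they had only one.

To check (E), let $f(p)\in U'_w$. If $p\notin T\setminus K_b$, then $p$ has kept its labels, and (E) for the old tiles applies. If $p\in T\setminus K_b$, then $f(p)\in T$ and $\tau(f(p))=\tau(p)$. Thus $w=\sigma_j(f(p))$ for some $j$ with $\tau(p)\in O_j$, and the label $v=\sigma_j(p)$ is as required.
\end{proof}

\subsection{Recursifying an extendable scheme}

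\begin{lemma}\label{le:refinemaps}
Let $m\geq1$ and $\eps>0$. Every extendable scheme has an extendable refinement with horizon $\{f^0,\dots,f^m\}$ and mesh less than $\eps$, in which the points of degree more than one have measure less than $\eps$ for every invariant probability measure.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:thin} and compactness, there are a closed set $R\subseteq P$ with thin boundary and a number $M$, such that every forward orbit visits $\inter R$ at some time less than $M$.

We will repeatedly cut a closed set $Q$, covered by some of the tiles, into closed \emph{pieces}. To do so, cover $Q$ by closed sets $L_1,\dots,L_r$ with thin boundaries, each of diameter less than $\eps/2$ and each inside one of those tiles. The pieces are the non-empty sets among
\[
(Q\cap L_j)\setminus\bigcup_{i<j}\inter L_i,\qquad 1\leq j\leq r.
\]
They cover $Q$, and any two of them intersect in a thin set. Each piece $C$ receives the label of the tile chosen for its $L_j$; we denote it by $\lab(C)$.

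\emph{A forest of pieces.}
Cut $R$ into pieces, which we call \emph{roots}. For each piece $C'$ constructed so far, cut $f^{-1}(C')\setminus\inter R$ into pieces, using only the tiles $U_v$ with $v\to\lab(C')$. This is possible by (E). We call these pieces the \emph{children} of $C'$. A point in a piece of depth $j$ avoids $\inter R$ at times $0,\dots,j-1$. Hence $j<M$, and there are finitely many pieces. They cover $X$, since a point whose orbit first visits $R$ at time $j$ lies in a piece of depth $j$.

Any two different nodes of this forest intersect in a thin set. For two roots, or two children of the same parent, this holds by construction. A root and a non-root intersect within $\partial R$. Two non-roots with different parents intersect within the preimage of the intersection of their parents, so we can use induction on the depth. Let $W$ be the union of all these intersections; it is thin, say with bound $c$.

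Apply Observation~\ref{ob:thin} to the first $t$ powers of $f$, where $t\geq(c+1)(m+1)$ and $c(m+1)/t<\eps$. We get a closed neighbourhood $N$ of $W$ such that every forward orbit stays outside $N$ for some $m+1$ consecutive steps. Moreover, $N$ has measure less than $\eps/(m+1)$ for every invariant probability measure.

\emph{Thickening the pieces.}
Write $C\to C'$ if $C$ is a child of $C'$, or if $C$ is a root and $\lab(C)\to\lab(C')$. In both cases $\lab(C)\to\lab(C')$. We choose open sets $\widetilde U_C\supseteq C$ of diameter less than $\eps$, with closures inside $U_{\lab(C)}$. By Observation~\ref{ob:swell}, we can take them so small that any two of them intersect only within $N$. Choosing children before parents, we can also ensure that
\[
f^{-1}(\widetilde U_{C'})\subseteq\inter R\ \cup\bigcup_{C\text{ child of }C'}\widetilde U_C ,
\]
because the right-hand side is an open set that contains $f^{-1}(C')$, and $X$ is compact.

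These tiles satisfy (E). Indeed, let $f(p)\in\widetilde U_{C'}$. If $p$ does not lie in the tile of any child of $C'$, then $p\in R$, so $p$ lies in a root $C$. As $p\in P$, its only old label is $\lab(C)$. Condition (E) for the old scheme now gives $\lab(C)\to\lab(C')$, so $C\to C'$.

\emph{Extending the horizon.}
As labels of the new scheme we take the walks $(C_0,\dots,C_m)$ in the graph of pieces, with tiles $\bigcap_{i=0}^m f^{-i}(\widetilde U_{C_i})$. There is an edge from $(C_0,\dots,C_m)$ to $(C_1,\dots,C_{m+1})$ for each walk $(C_0,\dots,C_{m+1})$. These tiles cover $X$ and satisfy (E), because the tiles $\widetilde U_C$ do. The maps $\phi_{f^i}(C_0,\dots,C_m)=\lab(C_i)$ satisfy (R1) and (R2).

All points of the open set $\bigcap_{i=0}^m f^{-i}(X\setminus N)$ have degree one. By the choice of $N$, every forward orbit visits this set, and its complement has measure less than $\eps$ for every invariant probability measure. This gives (P) and the statement about measures.
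\end{proof}

\begin{theorem}\label{th:maps}
Let $f$ be a light continuous map of a compact metric space of dimension $n$ into itself, whose periodic points form a set of dimension at most zero. Then $f$ has a cover of multiplicity $n+1$ in which the points with more than one preimage have measure zero for every invariant probability measure.
\end{theorem}
\begin{proof}
The scheme with one label $v$, with tile $X$ and with $v\to v$, is extendable. In round $i$, apply Lemma~\ref{le:refinemaps} with $m=i$ and $\eps=1/i$, followed by Lemma~\ref{le:lowermaps}. Lemma~\ref{le:limit} gives a cover of multiplicity at most $n+1$, and equality holds by Observation~\ref{ob:lower}. The statement about measures follows as in Theorem~\ref{th:groups}.
\end{proof}

\section{Expansive systems}
A system is \emph{expansive} if there is a $\rho>0$ such that, for any two distinct points $x$ and $x'$, the points $gx$ and $gx'$ are more than $\rho$ apart for some $g\in G$. A \emph{subshift} is a closed, shift-invariant subset of $V^G$, for a finite set $V$.

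\begin{theorem}\label{th:expansive}
Every admissible expansive system of dimension $n$ has a cover of multiplicity $n+1$ by a subshift. In particular, this holds for every expansive homeomorphism of a compact metric space.
\end{theorem}
\begin{proof}
Take the cover $\pi:Z\to X$ constructed for Theorem~\ref{th:groups} or~\ref{th:maps}, and choose $k$ such that $\Sigma_k$ has mesh less than $\rho$. The projection $(x,y_1,y_2,\dots)\mapsto y_k$ maps $Z$ onto a subshift $Y$. By expansiveness, distinct points have no common address in $\Sigma_k$. Hence $\pi$ factors through a map $Y\to X$. This map commutes with the action, and it is continuous because $Z\to Y$ is a quotient map. Its fibres are images of fibres of $\pi$, so they have at most $n+1$ points. Equality holds by Observation~\ref{ob:lower}.

Ma\~n\'e proved that a compact metric space with an expansive homeomorphism has finite dimension~\cite{Mane}. Each non-zero power of such a homeomorphism has finitely many fixed points, so the periodic points form a countable set. Thus the system is admissible.
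\end{proof}

For example, every Anosov diffeomorphism of a closed $n$-dimensional manifold is an at most $(n+1)$-to-one factor of a subshift.

\section{Discussion and conclusions}

\paragraph{Optimal covers.}
For admissible systems, the smallest multiplicity of a cover depends on the dimension only, and it is the same as when there is no dynamics. In particular, the bounds $(n+1)^n$ and $2^n$ for homeomorphisms of compact spaces can be replaced by $n+1$. The structure of the acting group plays no role; amenability, for instance, is not needed. Our proofs do rely on compactness, so they do not improve the bound of Ikegami, Kato and Ueda for non-compact spaces. We have also not treated maps with fibres of positive dimension.

\paragraph{General position versus shared boundaries.}
Each round of the construction first puts boundaries in general position and then redraws them from a common family of low degree. These steps do not undo each other, because new boundaries stay within the overlaps of the old tiles, and no new combinations of old labels are ever allowed. In a recursified tiling the second guarantee comes from self-similarity. Here it comes from the relations that each scheme passes on to the next.

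\paragraph{Subshifts versus Markov partitions.}
The subshifts of Theorem~\ref{th:expansive} are obtained as limits, and the proof gives no reason for them to be of finite type. It would be interesting to determine the smallest multiplicity of a Markov partition for a given hyperbolic system. Past and future are chosen independently in such a partition, which may make some crossings unavoidable.

\paragraph{Existence versus description.}
A Gosper island can be described by one small substitution rule. In contrast, our tiles depend on infinitely many choices, and we have no control over the windows or over the number of labels. For automorphisms and rotations of tori one may hope for explicit covers of optimal multiplicity, with boundaries of controlled Hausdorff dimension.

\end{document}
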